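\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\bS}{\mathsf S}
\newcommand{\Fns}[1]{\mathcal F_{#1}^{\mathbf N,ns}}

\begin{document}

\title[Moduli of non-standard Nikulin surfaces]{Rationality and Kodaira dimension of moduli of non-standard Nikulin surfaces}
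\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd $g$, the primitively polarized Nikulin surfaces of non-standard type and genus $g$ have an irreducible $11$-dimensional moduli space. Knutsen, Lelli-Chiesa and Verra proved that it is rational for $g=7,11$ and unirational for $g=9$. We prove that it is rational for $g=9,15,17,19,23,35,39$, by means of equivariant Mukai models. We also show that it is not uniruled for $g\geq 61$, with at most eight exceptions, and that it is of general type for $g\geq 93$, with at most ten exceptions. The possible exceptions are listed.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. A polarized Nikulin surface of genus $g$ is a triple $(S,M,H)$, where $S$ is a $K3$ surface, $2M$ is linearly equivalent to the sum of eight disjoint smooth rational curves $N_1,\dots,N_8$, and $H$ is a nef class with $H^2=2g-2$ and $H\cdot M=0$. We always take $H$ primitive. The triple is \emph{standard} if $H$, $M$ and the $N_i$ generate a primitive sublattice of $\Pic S$, and \emph{non-standard} otherwise. Non-standard triples exist only for odd $g$, and have an irreducible moduli space $\Fns g$ of dimension $11$, cf.\ \cite{vGS,GS}.

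In the standard case, parametrizations of the moduli space in low genus were found by Farkas and Verra \cite{FV1,FV2} and by Verra \cite{Ve}. The non-standard case was taken up by Knutsen, Lelli-Chiesa and Verra. Using models of $S$ in Segre varieties, they showed that $\Fns7$ and $\Fns{11}$ are rational and that $\Fns9$ has a rational double cover \cite[Thm.~1.2]{KLV}. This double cover was later applied to moduli of ramified double covers of curves \cite[Thm.~11.1]{LKV}. We prove that $\Fns9$ itself is rational, and obtain rationality in six higher genera.

\begin{thm}\label{thm:rat}
The moduli space $\Fns g$ is rational for
\[ g=9,\ 15,\ 17,\ 19,\ 23,\ 35,\ 39. \]
\end{thm}

Our second result puts an explicit limit on statements of this kind.

\begin{thm}\label{thm:kod}
Let $g$ be odd. The moduli space $\Fns g$
\begin{itemize}
\item has non-negative Kodaira dimension if $g\geq 61$ and
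\[ g\notin\{63,65,67,71,75,79,83,95\}; \]
\item is of general type if $g\geq 93$ and
\[ g\notin\{95,99,103,107,111,113,119,123,127,143\}. \]
\end{itemize}
In particular, it is never uniruled for $g\geq 97$, and is always of general type for $g\geq145$.
\end{thm}

Both proofs take place on the $K3$ double cover $X$ of $S$, which has a symplectic involution and a polarization of genus only $(g+1)/2$. For Theorem \ref{thm:rat} we use Mukai's descriptions of general $K3$ surfaces of genus $8,9,10,12,18,20$ as zero loci in homogeneous varieties \cite{Mu1,Mu2,Mu3}. For $g=9$ we use the intersections of three quadrics considered in \cite[\S3]{vGS}. Our surfaces have Picard number at least nine, so results on general or prime $K3$ surfaces, such as \cite[Thm.~1.3]{BKM}, do not apply to them. In \S\ref{sec:models} we therefore check that suitable invariant zero loci are smooth. We then follow Mukai's method of recovering a model from a rigid vector bundle. This presents $\Fns g$ as an explicit quotient, whose rationality is proved in \S\S\ref{sec:9}--\ref{sec:23}. For instance, $\Fns{39}$ turns out to be birationally a $\PP^8$-bundle over the moduli space $\mathcal M_2$ of genus two curves.

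Theorem \ref{thm:kod} is proved in \S\ref{sec:large} by the quasi-pullback method of \cite{BKPS,Ko,GHS1}. The Borcherds form of weight $12$ used in those papers is replaced by a reflective form of weight $8$ on a lattice of level two \cite{Sch}. It vanishes also on the mirrors of the reflections that permute the curves $N_i$.

The two theorems do not give a complete classification. We do not decide rationality in the remaining genera up to $59$, for example $g=13$ and $g=21$, nor the exact Kodaira dimension in the cases not shown to be rational or of general type.

\section{Nikulin surfaces of non-standard type and Mukai models}\label{sec:models}

Throughout, $g=2d+1$. Projective spaces parametrize lines, and $\sim$ denotes birational equivalence. Quotients by algebraic groups are birational quotients.

\subsection{The $K3$ cover}

Let $X$ be a $K3$ surface with a symplectic involution $\iota$, and let $L$ be an invariant, primitive, ample line bundle with $L^2=2d$. A lift of $\iota$ to an involution of $L$ acts by a sign over each of the eight fixed points.

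\begin{definition}
The triple $(X,\iota,L)$ is \emph{mixed} if both signs occur.
\end{definition}

Let $S$ be the minimal resolution of $X/\iota$. Then $2L$ descends to a class $H$ on $S$ with $H^2=4d$. Suppose that the triple is mixed. Then $L$ does not descend, so $H$ is primitive. On the other hand, let $I$ be the set of fixed points with negative sign. On the blow-up of $X$ at the fixed points, $L$ minus the exceptional curves over $I$ does descend. Hence $H-\sum_{i\in I}N_i$ is divisible by two, and we obtain a point of $\Fns g$. This point determines $(X,\iota,L)$.

Conversely, by \cite[Cor.~2.2]{GS}, the cover of a very general member of $\Fns g$ satisfies
\begin{equation}\label{eq:pic}
\Pic X=\ZZ L\oplus E_8(-2),\qquad L^2=2d,
\end{equation}
and $H$ pulls back to $2L$.

\subsection{The models}

In the table below, $\Sigma$ is a variety of $r$-dimensional subspaces $U\subset V^\vee$, homogeneous under $G\subset\PGL(V)$. The bundle with fibre $U^\vee$ is denoted by $E$, and $\OO(1)=\det E$. The bundle $\E$ is homogeneous, and $W:=H^0(\Sigma,\E)$.
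\[
\begin{array}{c|c|c|c|c|c|c|c}
g&d&\Sigma&G&\E&(n_+,n_-)&\dim\B&\dim Z\\ \hline
9&4&\PP^5&\PGL_6&\OO(2)&(2,1)&28&17\\
15&7&\Gr(2,6)&\PGL_6&\OO(1)&(2,4)&28&17\\
17&8&\mathrm{LG}(3,6)&\mathrm{PSp}_6&\OO(1)&(2,2)&20&9\\
19&9&G_2/P\subset\Gr(2,7)&G_2&\OO(1)&(1,2)&17&6\\
23&11&\Gr(3,7)&\PGL_7&\wedge^2E&(1,2)&35&24\\
35&17&\mathrm{OG}(3,9)&\SO_9&\text{spinor, rank }2&(2,3)&27&16\\
39&19&\Gr(4,9)&\PGL_9&\wedge^2E&(1,2)&51&40
\end{array}
\]
Put $n=n_++n_-$. For an $n$-dimensional subspace $\Xi\subset W$, let $X\subset\Sigma$ be its zero locus. When $d=11$, this zero locus is a threefold $Y_\Xi$, and $X$ is instead a hyperplane section of it. If these zero loci are transversal, then $(X,\OO_X(1))$ is a primitively polarized $K3$ surface of degree $2d$ \cite{Mu1,Mu2,Mu3}.

We now choose an involution $\iota\in G$, and let $W_\pm\subset W$ be the eigenspaces of a lift of it. Here $A,B$ have dimension $2$, the spaces $F,F'$ have dimension $3$, and $C$ is symplectic of dimension $4$.
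\begin{itemize}
\item For $d=4,7$ the eigenspaces in $V$ are $F$ and $F'$. Then $W_-=F\otimes F'$, while $W_+$ is $\Sym^2F\oplus\Sym^2F'$, respectively $\wedge^2F\oplus\wedge^2F'$.
\item For $d=8$ the eigenspaces in $V$ are Lagrangians $F$ and $F^\vee$. Then $W_+=\det F\oplus(\Sym^2F\otimes\det F^\vee)$ and $W_-=W_+^\vee$.
\item For $d=9$ the involution is unique up to conjugacy, with centralizer $(\SL(A)\times\SL(B))/{\pm1}$. Then $W_+=\Sym^2A\oplus\Sym^2B$ and $W_-=A\otimes\Sym^3B$.
\item For $d=11,19$ the eigenspaces $V_+,V_-$ have dimensions $r+1,r$. Then $W_+=\wedge^2V_+\oplus\wedge^2V_-$ and $W_-=V_+\otimes V_-$.
\item For $d=17$ the eigenspaces in $V$ are $V_4=A\otimes B$ and the space $V_5$ of traceless self-adjoint endomorphisms of $C$. Then $W_+=A\otimes C$ and $W_-=B\otimes C$.
\end{itemize}

For $d\neq11$, let $\B=\Gr(n_+,W_+)\times\Gr(n_-,W_-)$ be the variety of subspaces $\Xi=\Xi_+\oplus\Xi_-$. For $d=11$, let $\B$ be the bundle over an open subset of this product whose fibre is the projectivization of
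\begin{equation}\label{eq:hyp}
H^0(\OO_{Y_\Xi}(1))_-=\frac{(\wedge^2V_+\otimes V_-)\oplus\wedge^3V_-}{\Xi_+\wedge V_-+\Xi_-\wedge V_+}\simeq\CC^8 .
\end{equation}
Finally, $Z\subset G$ is the group of elements that commute with $\iota$ and preserve $\B$. In every case $\dim\B-\dim Z=11$.

\subsection{Smoothness of the invariant models}

\begin{prop}\label{prop:smooth}
For a general point of $\B$ the zero locus $X$ is transversal, and $(X,\iota,\OO_X(1))$ is a mixed triple.
\end{prop}

\begin{proof}
We first prove that $X$ is transversal and has finitely many fixed points.

A basis of $\Xi$ consisting of eigenvectors is an invariant section $s$ of $\mathcal N=\E^{\oplus n}$, for a suitable linearization. By Bertini's theorem, $s$ is transversal on the open set $\Sigma^\circ$ where each of $W_+$ and $W_-$ generates $\E$.

Let $\Phi$ be a component of the fixed locus of $\iota$ on $\Sigma$, and put $e(\Phi)=\dim\Phi-\operatorname{rk}(\mathcal N|_\Phi)_+$. The invariant sections generate $(\mathcal N|_\Phi)_+$. So the zero locus of $s$ on $\Phi$ is empty or of dimension $e(\Phi)$, and at each of its points the invariant part of $ds$ is surjective. Suppose that $e(\Phi)=0$. The pairs $(x,s)$ with $x\in\Phi$ and $s(x)=0$ then form an irreducible variety of the same dimension as the space of all $s$. To prove transversality along $\Phi$ it therefore suffices to find one such pair for which
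\begin{equation}\label{eq:minus}
ds_-\colon (T_x\Sigma)_-\longrightarrow(\mathcal N_x)_-
\end{equation}
is surjective.

\smallskip
\emph{The cases $d=4,7,8,9$.} Here $\E$ is a very ample line bundle. Thus $\Sigma\setminus\Sigma^\circ$ is the fixed locus, and every linear map occurs as \eqref{eq:minus}. The fixed components are:
\begin{itemize}
\item two planes, for $d=4$;
\item two planes and $\PP^2\times\PP^2$, for $d=7$;
\item two points and two Veronese surfaces, for $d=8$;
\item a conic and $\PP^1\times\PP^1$, for $d=9$.
\end{itemize}
The two points have $e<0$, and all other components have $e=0$. When $e=0$, the dimension of the source of \eqref{eq:minus} exceeds that of the target by two. This settles these cases.

\smallskip
\emph{The case $d=11$.} For $d=11,19$, the invariant subspaces $U$ with $\dim U_+=a$ and $\dim U_-=b$ form a component with
\begin{equation}\label{eq:e}
e=a-\tbinom a2-\tbinom b2 .
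\end{equation}
The smooth Mukai--Umemura threefold is $Y_\Xi$ for $V=\Sym^6\CC^2$ and $\Xi=\Sym^2\CC^2$, cf.\ \cite{Mu2}. An involution of $\PGL_2$ acts on $V$ and $\Xi$ with the required multiplicities, so our general $Y_\Xi$ is transversal. By \eqref{eq:e}, its fixed locus has dimension at most one in type $(2,1)$, and is otherwise finite. The linear system \eqref{eq:hyp} has no base points other than these isolated fixed points, and at each of them its differentials span the cotangent space. A general member is therefore smooth, with finitely many fixed points.

\smallskip
\emph{The case $d=19$.} If $U\notin\Sigma^\circ$, then $\wedge^2U$ contains an eigenvector of $\iota$. All such eigenvectors lie in $\wedge^2U_0$, where $U_0=U\cap\iota U$. Let $p,q$ be the dimensions of the two eigenspaces of $U_0$, and assume that $U$ is not fixed. Then $p+q\in\{2,3\}$.

The stratum of such $U$ has codimension $p^2+q(q+1)$. Along it, the vanishing of $s$ imposes $18-pq-2\binom p2-2\binom q2$ independent conditions. Hence $X$ meets the stratum in dimension at most $(p-2)(q-1)\leq0$. Suppose that $U$ lies in this intersection, and put $k=4-p-q\in\{1,2\}$. The space $U_0$ is orthogonal to $U+\iota U$ for every form in $\Xi$. The points $U'\in X$ with $U_0\subset U'\subset U+\iota U$ are thus cut out in $\Gr(k,2k)$ by $3\binom k2<k^2$ equations. Those near $U$ lie in the same stratum, which contradicts finiteness. So $X\setminus\Sigma^\circ$ consists of fixed points.

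By \eqref{eq:e}, it remains to treat \eqref{eq:minus} for $(a,b)=(3,1),(2,2)$. Put $Q=V^\vee/U$. A skew form $\sigma$ vanishing on $U$ has differential
\[ \Hom(U,Q)\ni\varphi\longmapsto\bigl(u\wedge u'\mapsto\sigma(\varphi u,u')-\sigma(\varphi u',u)\bigr). \]
The pairing $\sigma\colon Q\times U\to\CC$ can be prescribed freely, subject to its parity. Choose a basis of eigenvectors $u_1,\dots,u_4$ of $U$, and independent eigenvectors $q_1,\dots,q_4\in Q$ with $q_i$ of sign opposite to $u_i$. Consider the maps $\varphi u_i=\sum_j\varphi_{ij}q_j$, where $u_j$ has the same sign as $u_i$.

Define the two anti-invariant forms by $\sigma_1(q_j,u_k)=\delta_{jk}$ and $\sigma_2(q_j,u_k)=j\delta_{jk}$. They contribute the linear forms $\varphi_{ij}-\varphi_{ji}$ and $j\varphi_{ij}-i\varphi_{ji}$ for $i<j$, which are independent. The invariant form contributes $c_{ij}\varphi_{ii}-c_{ji}\varphi_{jj}$ for $u_i,u_j$ of opposite signs, with arbitrary constants $c_{ij}$. These forms are indexed by the edges of a three-pointed star or of a square. In both graphs the edges can be assigned distinct endpoints, so the forms are independent for suitable $c_{ij}$. Thus \eqref{eq:minus} is surjective.

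\smallskip
\emph{The case $d=17$.} Identify the spin representation $W$ with its dual. The fibre of $\E^\vee$ at $U$ is the plane $W^U$ of spinors annihilated by $U$. Its lines correspond to the maximal isotropic subspaces $U'\supset U$.

Suppose that $U\notin\Sigma^\circ$ is not fixed. Then $W^U$ contains exactly one eigenline, so $U$ lies in exactly one invariant $U'$. The invariant $U'$ form two copies of $\PP^1\times\PP^3$, so such $U$ depend on $7$ parameters. At such a point the vanishing of $s$ imposes $2n_++n_-=7$ or $n_++2n_-=8$ conditions. Hence $X$ contains finitely many of them. Suppose it contains one. In the model $W=\wedge^\bullet U'^\vee$, the hyperplane $\ker v\subset U'$ corresponds to the plane $\langle1,v\rangle$. Since $X$ contains $U$ and $\iota U$, it contains the whole pencil of hyperplanes of $U'$ that they span, a contradiction.

The fixed components are of two kinds. To compute \eqref{eq:minus}, note that $\mathfrak{so}(V)_-=A\otimes B\otimes V_5$. Up to nonzero constants, the element $\xi=\alpha\otimes\beta\otimes y$ acts on $W$ by
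\[ a\otimes c\mapsto\langle\alpha,a\rangle\,\beta\otimes y(c),\qquad b\otimes c\mapsto\langle\beta,b\rangle\,\alpha\otimes y(c). \]

First let $\dim(U\cap V_4)=1$. The component has dimension $5$ and $e=0$, and $W^U$ is spanned by $s_+=a\otimes c$ and $s_-=b\otimes c$. The map \eqref{eq:minus} evaluates three arbitrary functionals on $W_-/\CC s_-$ at $\xi s_+$, and two arbitrary functionals on $W_+/\CC s_+$ at $\xi s_-$. We have $V_5c=c^\perp$. So the vectors $\xi s_+$ span a $5$-dimensional space modulo $s_-$. The elements of $a\otimes B\otimes V_5$ kill $s_+$, and their values on $s_-$ span a $2$-dimensional space modulo $s_+$. Hence \eqref{eq:minus} is surjective for general functionals.

Next let $\dim(U\cap V_4)=2$. There are two components, both of dimension $4$. On them $W^U=a\otimes P$, respectively $b\otimes P$, with $P\subset C$ Lagrangian, and $e=0$, respectively $e=-2$. On the first component, \eqref{eq:minus} is the map $B\otimes V_5\to\Hom(P,\CC^3)$ induced by an arbitrary linear map $B\otimes C\to\CC^3$. Write $C=P\oplus P^\vee\simeq P\oplus P$. The restrictions $y|_P$ are the pairs $(m,t\cdot\mathrm{id})$ with $m\in\mathfrak{sl}(P)$ and $t\in\CC$. Composing them with the sum map $C\to P$ gives all of $\operatorname{End}P$. So any surjection $B\otimes P\to\CC^3$ yields a surjective \eqref{eq:minus}.

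\smallskip
\emph{The triple is mixed.} Having finite fixed locus, $\iota$ is either symplectic or free on $X$. For $d=4,8$, the surface $X$ meets two fixed surfaces of $\Sigma$ over which $\OO(1)$ has opposite signs, so we are done. In the other cases $d$ is odd. If $\iota$ were free, or all signs were equal, then $\OO_X(1)$ would descend to a class of square $d$ on an Enriques or a $K3$ surface. This is impossible, as their intersection forms are even.
\end{proof}

\subsection{Recovering the model from the surface}

For $d=8,9,17$, the variety $\Sigma$ is the zero locus in $\Gr(r,V^\vee)$ of a section $\phi$ of the bundle
\[ \mathcal T=\wedge^2E,\qquad \ker(V\otimes\OO\to E)\otimes\OO(1),\qquad \Sym^2E, \]
respectively. Here $\phi$ is the symplectic form, the $3$-form, or the quadratic form. Up to a scalar it is the only section vanishing on $\Sigma$, and $G$ is the stabilizer of $\CC\phi$ in $\PGL(V)$. We write $\ad E$ for the bundle of traceless endomorphisms of $E$.

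\begin{lemma}\label{lem:bott}
Let $X\subset\Sigma$ be a transversal zero locus. Then:
\begin{itemize}
\item[(i)] $H^0(X,E)=V$ and $H^1(X,E)=H^2(X,E)=0$;
\item[(ii)] $H^i(X,\ad E)=0$ for all $i$;
\item[(iii)] $H^0(\Sigma,\mathcal I_X\otimes\E)=\Xi$;
\item[(iv)] $H^0(\Sigma,\mathcal I_X\otimes\mathcal T)=0$ for $d=8,9,17$.
\end{itemize}
\end{lemma}

\begin{proof}
The case $d=4$ is clear. Otherwise we tensor the Koszul resolution of $\OO_X$ with the bundle in question and apply Bott's theorem. An irreducible homogeneous bundle of highest weight $\lambda$ is acyclic when the shifted weight $\lambda+\rho$ is singular.

For $d=7,8,9$, the Koszul terms are sums of copies of $\OO(-i)$ with $0\leq i\leq n$. Statement (iii) holds since line bundles on $\Sigma$ have no intermediate cohomology. For the rest, it suffices that $E(-i)$ and $\mathcal T(-i)$ be acyclic for $1\leq i\leq n$, and $\ad E(-i)$ for $0\leq i\leq n$.

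For $d=7$, the shifted weights of $E(-i)$ and $\ad E(-i)$ are $(6-i,4-i,3,2,1,0)$ and $(6-i,3-i,3,2,1,0)$. In the stated ranges they have a repeated entry.

For $d=8$, those of $E(-i)$, $\mathcal T(-i)$ and $\ad E(-i)$ are $(4-i,2-i,1-i)$, $(4-i,3-i,1-i)$ and $(4-i,2-i,-i)$. Each has a zero entry or two opposite entries.

For $d=9$, the shifted weight of $\Sym^aE(-i)$ is $(x,y)=(a+1,1-i)$ in the basis of fundamental weights. It is singular when $xy(x+y)(x+2y)(x+3y)(2x+3y)=0$. This holds for $a=1$, $1\le i\le3$, and for $a=2$, $1\le i\le4$. That is enough, because $\ad E=\Sym^2E(-1)$ and $\mathcal T|_\Sigma$ is an extension of $\Sym^2E$ by $E$.

For $d=17$, the bundle $\E$ has highest weight $\frac12(1,1,1;1)$, and $2\rho=(7,5,3;1)$. The summands of the $i$-th Koszul term have highest weights $\frac12(-i,-i,-i;c-1)$, where $1\leq c\leq1+\min(i,10-i)$ and $c\not\equiv i \pmod 2$. After tensoring with $E$, $\Sym^2E$, $\ad E$ and $\E$, the vectors $2(\lambda+\rho)$ are, respectively,
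\begin{gather*}
(9-i,5-i,3-i;c),\qquad(11-i,5-i,3-i;c),\\
(9-i,5-i,1-i;c),\qquad(8-i,6-i,4-i;c\pm1).
\end{gather*}
For $1\leq i\leq10$, each has a zero entry or two entries of equal absolute value, with the single exception $(7,5,3;1)$ in the last family. This exception accounts for $\Xi$ in (iii). The third vector is also singular for $i=0$.

For $d=11,19$, let $\mathcal G$ be one of $E$, $\wedge^2E$, $\ad E$. A summand of a Koszul term tensored with $\mathcal G$ is a Schur power of $E^\vee$, of weight
\[ \mu=\lambda+\epsilon(1,\dots,1)+\delta . \]
Here $\lambda$ is the degree sequence of a loopless graph on $r$ vertices with edges of multiplicity at most $3$. Moreover $\epsilon\in\{0,1\}$, with $\epsilon=0$ if $r=4$, while $\sum|\delta_i|\leq2$ and $\sum\delta_i\leq0$. By Bott's theorem, cohomology occurs only in degree $j(r+1)$, and only if $\mu_j\geq r+1+j$ and $\mu_{j+1}\leq j$. If $0<j<r$, this gives
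\[ j(2j+1)\leq\sum_{i\leq j}\mu_i-\sum_{i>j}\mu_i\leq3j(j-1)+\epsilon(2j-r)+2, \]
which is false in every case. If $j=r$, then $\sum\mu_i\geq r(2r+1)$. This forces the bundle to be $\ad E\otimes\omega_\Sigma$, whose top cohomology vanishes. If $j=0$, then $\sum\mu_i\leq0$. The only contributions are then $H^0(\mathcal G)$ and, for $\mathcal G=\E$, the space $\Xi\otimes H^0(\E^\vee\otimes\E)=\Xi$.
\end{proof}

\begin{prop}\label{prop:bir}
In all seven cases $\Fns g\sim\B/Z$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:smooth} there is a $Z$-invariant moduli map $m\colon\B^\circ\to\Fns g$ on a dense open subset of $\B$. Suppose that two points $b,b'$ have the same image. Then there is an equivariant isomorphism $f\colon X\to X'$ of the corresponding polarized surfaces.

We claim that $b'\in Zb$ whenever $f^*(E|_{X'})\simeq E|_X$. By Lemma \ref{lem:bott}(i), $f$ is then induced by some $\gamma\in\PGL(V)$. By (iv) we have $\gamma\in G$, and by (iii) we have $\gamma\Xi=\Xi'$. The commutator of $\gamma$ and $\iota$ is the identity on $X$, so a lift of it to $\GL(V)$ induces an automorphism of $E|_X$. This automorphism is a scalar by (ii), so the commutator is trivial by (i). Hence $\gamma\in Z$ and $\gamma b=b'$.

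By (ii) the bundle $E|_X$ is rigid, and a projective surface carries only countably many rigid bundles. So the fibres of $m$ are contained in countable unions of $Z$-orbits. As $\dim\B-\dim Z=11$, the map $m$ is dominant.

For very general $b$ we therefore have \eqref{eq:pic}, and every $L$-degree on $X$ is a multiple of $L^2$. A nonzero torsion-free quotient of $E|_X$ is globally generated. If it had degree zero it would be trivial, contradicting $H^0(X,E^\vee)=H^2(X,E)^\vee=0$. So it has degree at least $L^2=\deg E|_X$, and $E|_X$ is slope stable. The same holds for $E'=f^*(E|_{X'})$. The two bundles have the same Chern classes, so $\chi(E|_X,E')=2$ by (ii). Serre duality and stability give $E'\simeq E|_X$. By the claim, a very general fibre of $m$ lies in a single orbit.
\end{proof}

\subsection{Fields of invariants}

We use the following standard facts; see \cite{Do} for the first two.

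\emph{Slices.} Suppose that $Y\dashrightarrow J/J'$ is a $J$-equivariant map, with irreducible fibre $Y'$ over the base point. Then $Y/J\sim Y'/J'$.

\emph{The no-name lemma.} If $J$ acts generically freely on $Y$, then every $J$-vector bundle on $Y$ is equivariantly trivial over a dense invariant open set. So the quotients of its total space, and of its projective and Grassmann bundles, are rational over $Y/J$. We also need a variant. Let a $J$-equivariant $\PP^1\times\PP^1$-bundle have its factors exchanged by the elements outside a subgroup $J_0$ of index two, and let one factor be the projectivization of a $J_0$-vector bundle. Then the quotient is birational to $Y/J\times\PP^2$, since its generic fibre is a Weil restriction of $\PP^1$.

\emph{Kronecker's normal form.} Let $\bS_k$ be the $\SL_2$-module of binary forms of degree $k$. A general pair of $(r+1)\times r$ matrices is equivalent under $\GL_{r+1}\times\GL_r$ to the pair given by $\bS_1\subset\bS_r\otimes\bS_{r-1}$, and its only automorphisms are scalars.

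\emph{Binary sextics.} The group $\PGL_2$ acts generically freely on $\PP(\bS_6)$. The quotient is birational to $\mathcal M_2$, which is rational \cite{Ig}.

We include a proof of one more well-known fact.

\begin{lemma}\label{lem:diag}
Let $J$ be a linear algebraic group with a diagonalizable subgroup $D$ of index two. The quotient by $J$ of any linear representation is rational.
\end{lemma}

\begin{proof}
There are coordinates that are eigenvectors of $D$ and are permuted by $J$ up to scalars. The field of $D$-invariants is generated by a lattice of Laurent monomials, on which $J/D$ acts. Every lattice with an involution is a direct sum of trivial, sign and regular representations. So the field has independent generators on which $J/D$ acts by $x\mapsto\pm x$, by $x\mapsto c/x$, or by $x\leftrightarrow y$. In the second case, replace $x$ by $(x-\sqrt c)/(x+\sqrt c)$. The involution is then linear, and its fixed field is rational.
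\end{proof}

\section{The cases of genus $9$ and $17$}\label{sec:9}

Both cases lead to a pencil of conics together with a pencil of dual conics. Let $\Theta=\PGL(F)\rtimes\langle\tau\rangle$ be the group of collineations and correlations of $\PP(F)$, where $\tau$ exchanges a basis of $F$ with its dual basis. It acts on the variety
\[ Y=\Gr(2,\Sym^2F)\times\Gr(2,\Sym^2F^\vee) \]
of pairs $(\Pi,\Pi')$. The action is generically free. Indeed, a general $\Pi$ has finite stabilizer in $\PGL(F)$, and this stabilizer acts faithfully on the second factor. Moreover, pencils of conics have one modulus, so no correlation fixes a general pair.

Let $\widetilde Y\to Y$ be the bundle with fibre $\PP(\Pi)\times\PP(\Pi')$.

\begin{lemma}\label{lem:conics}
The variety $\widetilde Y/\Theta$ is rational and is birational to $Y/\Theta\times\PP^2$.
\end{lemma}

\begin{proof}
Scalars act trivially on $\Pi\otimes\det\Pi\otimes(\det F)^{-2}$. So the second assertion follows from the variant of the no-name lemma.

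Let $([q],[q'])\in\PP(\Pi)\times\PP(\Pi')$ be general. There are unique points $[p]\in\PP(\Pi)$ and $[p']\in\PP(\Pi')$ with
\begin{equation}\label{eq:apolar}
\langle p,q'\rangle=\langle q,p'\rangle=0 .
\end{equation}
Thus $\widetilde Y$ is birational to the variety of quadruples $([q],[q'],[p],[p'])$ satisfying \eqref{eq:apolar}. The eigenlines of $qq'\in\operatorname{End}F$ form a triangle in $\PP(F)$. Slicing at the coordinate triangle, we may take $q$ and $q'$ diagonal and replace $\Theta$ by $\Theta'=D\rtimes(\mathfrak S_3\times\langle\tau\rangle)$, where $D\subset\PGL(F)$ is the diagonal torus.

Consider the action of $\Theta'$ on the pairs $([p],[p'])\in\PP^5\times\PP^5$. Let $(c_i)$ and $(c_i')$ be the off-diagonal coefficients of $p$ and $p'$. They make $\PP^5\times\PP^5$ birationally an equivariant vector bundle of rank $3+3$ over $\PP^2\times\PP^2$. The torus $D$ acts generically freely on this base, and the quotient is the plane with coordinates $c_ic_i'$. On this plane $\mathfrak S_3$ acts faithfully and $\tau$ acts trivially. Dividing by $D\rtimes\mathfrak S_3$, we obtain a vector bundle over a rational surface, on whose fibres $\tau$ acts linearly by exchanging two summands. Diagonalizing $\tau$, we see that $(\PP^5\times\PP^5)/\Theta'$ is rational. We also see that $\Theta'$ acts generically freely.

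By \eqref{eq:apolar}, the slice is birationally a $\PP^1\times\PP^1$-bundle over $\PP^5\times\PP^5$, with fibre coordinates $([q],[q'])$. Its first factor comes from a rank two subbundle of $\Sym^2F\otimes\OO$, which can be twisted as above so that scalars act trivially. Hence $\widetilde Y/\Theta\sim(\PP^5\times\PP^5)/\Theta'\times\PP^2$.
\end{proof}

\begin{thm}\label{thm:9}
The moduli spaces $\Fns9$ and $\Fns{17}$ are rational.
\end{thm}

\begin{proof}
Let $g=9$. The nondegenerate tensors form a dense $Z$-orbit in $\PP(F\otimes F')$. Fixing one identifies $F'$ with $F^\vee$, and its stabilizer is an extension of $\Theta$ by $\CC^*$. A general $\Xi_+$ is the graph of an isomorphism $\Pi\to\Pi'$, with $(\Pi,\Pi')\in Y$, and $\CC^*$ rescales this isomorphism. Its class up to scalars is recorded by the image of $\wedge^2\Xi_+$ in $\Pi\otimes\Pi'$. Now $\Pi\otimes\Pi'$ is a $\Theta$-vector bundle on $Y$. So Proposition \ref{prop:bir} gives
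\[ \Fns9\sim\PP(\Pi\otimes\Pi')/\Theta\sim Y/\Theta\times\PP^3 , \]
which is rational by Lemma \ref{lem:conics}.

Let $g=17$. The group $Z$ is generated by $\GL(F)/{\pm1}$ and an element exchanging $F$ and $F^\vee$. It is again an extension of $\Theta$ by $\CC^*$. General $\Xi_+$ and $\Xi_-$ are the graphs of
\[ l\in\Pi^\vee\otimes(\det F)^2\quad\text{and}\quad l'\in\Pi'^\vee\otimes(\det F)^{-2}, \]
with $(\Pi,\Pi')\in Y$. The group $\CC^*$ scales $l$ and $l'$ with opposite nonzero weights, so the quotient by $\CC^*$ records $l\otimes l'$. Taking the kernels of $l$ and $l'$ exhibits this quotient birationally as a $\Theta$-line bundle over $\widetilde Y$. Hence $\Fns{17}\sim\widetilde Y/\Theta\times\PP^1$, which is rational by Lemma \ref{lem:conics}.
\end{proof}

\section{The case of genus $15$}\label{sec:15}

Here $Z$ is generated by the image of $\GL(F)\times\GL(F')$ and an element exchanging $F$ and $F'$. It acts on
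\[ \B=\Gr(2,\wedge^2F\oplus\wedge^2F')\times\Gr(4,F\otimes F'). \]

\begin{thm}\label{thm:15}
The moduli space $\Fns{15}$ is rational.
\end{thm}

\begin{proof}
A general $\Xi_+$ projects injectively to $\wedge^2F$ and to $\wedge^2F'$. We can therefore write
\[ F=\CC e\oplus P,\qquad F'=\CC e'\oplus P,\qquad \Xi_+=\{(e\wedge p,e'\wedge p):p\in P\}, \]
with $\dim P=2$. In particular, $\Xi_+$ has a dense orbit. Its stabilizer is $J_u\rtimes J$, where $J_u=\Hom(P,\CC e)\times\Hom(P,\CC e')$. The group $J$ is generated by the diagonal $\SL(P)$, by a torus acting through scalars on the four summands of $F\oplus F'$, and by the exchange of $F$ and $F'$.

A general $\Xi_-$ is the graph of a linear map
\[ (\alpha,\alpha',\beta)\colon P\otimes P\longrightarrow(e\otimes P)\oplus(P\otimes e')\oplus\CC(e\otimes e'). \]
An element $(u,u')\in J_u$ adds $u\otimes\mathrm{id}$ to $\alpha$ and $\mathrm{id}\otimes u'$ to $\alpha'$. So every $J_u$-orbit meets the linear subspace
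\[ \alpha\in P^\vee\otimes\mathfrak{sl}(P),\qquad\alpha'\in\mathfrak{sl}(P)\otimes P^\vee \]
in exactly one point. This subspace is a $16$-dimensional representation of $J$, and its quotient is birational to $\Fns{15}$.

As an $\SL(P)$-module, $P^\vee\otimes\mathfrak{sl}(P)\simeq\Sym^3P\oplus P$. The components of $\alpha$ and $\alpha'$ in $P$ define a $J$-equivariant rational map to $\PP(P)\times\PP(P)$, where $J$ has a dense orbit. The closure of the fibre over a point of this orbit is a linear subspace. The stabilizer of the point has a diagonalizable subgroup of index two. We conclude by slicing and applying Lemma \ref{lem:diag}.
\end{proof}

\section{The cases of genus $19$ and $35$}\label{sec:19}

In this section $J=\PGL(A)\times\PGL(B)$ and $Y=\Gr(2,A\otimes\Sym^3B)$.

\begin{lemma}\label{lem:ruling}
The group $J$ acts generically freely on $Y$, and $Y/J\times\PP^4$ is rational.
\end{lemma}

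\begin{proof}
A general $\Pi\in Y$ defines an isomorphism $A^\vee\otimes\Pi\simeq\bS_3$. Giving $\Pi$ is the same as giving a ruling of a smooth quadric in $\PP(\bS_3)$, parametrized by $\PP(A^\vee)$. Rulings are the smooth plane sections of the Pl\"ucker quadric in $\PP(\wedge^2\bS_3)$. Hence $\PGL(A)$ acts generically freely, and
\[ Y/\PGL(A)\sim\Gr(3,\wedge^2\bS_3)=\Gr(3,\bS_4\oplus\CC). \]
This is birationally a $\PGL_2$-vector bundle of rank three over $Y_0=\Gr(3,\bS_4)\simeq\Gr(2,\bS_4)$.

The Wronskian $Y_0\to\PP(\bS_6)$ is a linear projection without base points, hence finite and surjective. So $\PGL_2$ acts generically freely on $Y_0$, and $J$ acts generically freely on $Y$. The no-name lemma now gives
\[ Y/J\times\PP^4\sim Y_0/\PGL_2\times\PP^7\sim(Y_0\times\bS_6)/\PGL_2\sim\mathcal M_2\times\PP^1\times Y_0 . \qedhere\]
\end{proof}

\begin{thm}\label{thm:19}
The moduli spaces $\Fns{19}$ and $\Fns{35}$ are rational.
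\end{thm}

\begin{proof}
For $g=19$ we have $\B=\PP(\Sym^2A\oplus\Sym^2B)\times Y$, and $Z$ acts through $J$. Hence $\Fns{19}\sim Y/J\times\PP^5$.

For $g=35$, the centralizer of $\iota$ is $\mathrm S(\mathrm O_4\times\mathrm O_5)$. Its non-identity component exchanges $W_+$ and $W_-$, so $Z=\SO_4\times\SO_5$. This group acts through $J\times\mathrm{PSp}(C)$. Letting the symplectic form on $C$ vary, we get
\[ \Fns{35}\sim\bigl(\Gr(2,A\otimes C)\times\Gr(3,B\otimes C)\times\PP(\wedge^2C^\vee)\bigr)\big/\bigl(J\times\PGL(C)\bigr). \]
By Kronecker's normal form, $\PGL(C)$ acts simply transitively on an open subset of the middle factor. We slice at the point given by $C=\Sym^3B$ and $\Sym^2B\subset B\otimes\Sym^3B$, whose stabilizer is $J$. Thus
\[ \Fns{35}\sim\bigl(Y\times\PP(\Sym^4B\oplus\CC)\bigr)/J\sim Y/J\times\PP^5 . \]
In both cases Lemma \ref{lem:ruling} applies.
\end{proof}

\section{The cases of genus $23$ and $39$}\label{sec:23}

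Here $r=3$, respectively $r=4$. By Kronecker's normal form, we may slice $\B$ at
\[ V_+=\bS_r,\qquad V_-=\bS_{r-1},\qquad\Xi_-=\bS_1 . \]
The stabilizer $J$ of $\Xi_-$ in $\GL(V_+)\times\GL(V_-)$ is generated by $\SL_2$ and the pairs of scalars.

\begin{thm}\label{thm:23}
The moduli spaces $\Fns{23}$ and $\Fns{39}$ are rational.
\end{thm}

\begin{proof}
For $g=39$ the slice is $\PP(\wedge^2\bS_4\oplus\wedge^2\bS_3)$. Dividing first by the scalars, we obtain
\[ \Fns{39}\sim\bigl(\PP(\bS_6\oplus\bS_2)\times\PP(\bS_4\oplus\CC)\bigr)/\PGL_2 . \]
The product is birationally a $\PGL_2$-vector bundle of rank eight over $\PP(\bS_6)$. Hence $\Fns{39}\sim\mathcal M_2\times\PP^8$.

For $g=23$, the slice is birationally a projective bundle $\PP(\mathcal V)$ over $Y=\PP(\wedge^2\bS_3\oplus\wedge^2\bS_2)$, where $\mathcal V$ has fibre \eqref{eq:hyp}. As before,
\[ Y/J\sim\bigl(\bS_4\times\PP(\bS_2)\bigr)/\PGL_2\sim\bS_4/\mathrm O_2 , \]
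where $\mathrm O_2\subset\PGL_2$ is the stabilizer of a general point of $\PP(\bS_2)$. This quotient is rational by Lemma \ref{lem:diag}.

A general quartic has finite stabilizer, so $\PGL_2$ acts generically freely on $\bS_4\times\PP(\bS_2)$. The generic stabilizer of $J$ on $Y$ therefore consists of the pairs of scalars $(t,\pm t)$. By \eqref{eq:hyp}, these act trivially on $\mathcal V\otimes(\wedge^3V_-)^{-1}$. The no-name lemma gives $\Fns{23}\sim Y/J\times\PP^7$.
\end{proof}

Theorems \ref{thm:9}, \ref{thm:15}, \ref{thm:19} and \ref{thm:23} together prove Theorem \ref{thm:rat}.

\section{The case of large genus}\label{sec:large}

\subsection{Periods}

Assume $d>4$, and let $\mathrm U$ be the hyperbolic plane. The invariant lattice of a symplectic involution is $\Lambda=\mathrm U^3\oplus E_8(-2)$ \cite[\S1]{vGS}. By \eqref{eq:pic}, the class $L$ has divisibility one in $\Lambda$. By Eichler's criterion we may take $L=e+df$, where $e,f$ is the standard basis of one copy of $\mathrm U$. Put $\ell=e-df$ and
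\[ T=L^\perp=\mathrm U^2\oplus E_8(-2)\oplus\ZZ\ell,\qquad\ell^2=-2d . \]
The orthogonal projection of $\Lambda$ to $T_\QQ$ is $T'=T+\ZZ\,\ell/2d$. So the group
\[ \Gamma=\{\gamma\in\mathrm O^+(T):\gamma\text{ acts trivially on }T'/T\} \]
consists of the elements of $\mathrm O^+(T)$ that extend to isometries of $\Lambda$ fixing $L$.

Let $\D_T$ be the period domain of $T$. By the Torelli theorem, the period map $\Fns g\dashrightarrow\Gamma\backslash\D_T$ is generically finite and dominant. It therefore suffices to prove Theorem \ref{thm:kod} for $\Gamma\backslash\D_T$. We use two criteria. Let $\Psi\neq0$ be a cusp form for $\Gamma$ of weight $k$ and character $\det$.
\begin{itemize}
\item[(a)] If $k=11$, then $\Psi$ defines a nonzero canonical form on any smooth projective model of $\Gamma\backslash\D_T$ (Freitag's criterion, cf.\ \cite[Thm.~1.1]{GHS1}).
\item[(b)] If $k<11$, if $\Psi$ vanishes on the ramification divisor of $\D_T\to\Gamma\backslash\D_T$, and if $\Gamma$ has no irregular cusp, then $\Gamma\backslash\D_T$ is of general type (\cite[Thm.~1.1]{GHS1}, \cite[Thm.~1.2]{Ma}).
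\end{itemize}

An irregular cusp can exist only if $-\gamma$ is an Eichler transvection for some $\gamma\in\Gamma$ \cite[Prop.~3.1]{Ma}. Then $(\gamma+1)^3=0$, so $8$ annihilates $T'/T\simeq\ZZ/2d$. As $d>4$, our group has no irregular cusp.

\subsection{Construction of cusp forms}

Let $D_8\subset\ZZ^8$ be the lattice of vectors of even norm, and set
\[ \Omega=\mathrm U^2\oplus E_8(-2)\oplus D_8(-1). \]
This is the lattice $II_{2,18}(2_{II}^{+10})$. By a \emph{root} of $\Omega$ we mean a vector of square $-2$, or a vector of square $-4$ lying in $2\Omega^\vee$.

There is a holomorphic modular form $\Phi_8$ of weight $8$ for $\mathrm O^+(\Omega)$, with a character, whose divisor is the reduced union of the hyperplanes orthogonal to the roots. It is the Borcherds product \cite[Thm.~13.3]{Bo} attached to the lift of $\eta(\tau)^{-8}\eta(2\tau)^{-8}$; see \cite{Sch}.

Its character is $\det$. Indeed, since the zeros are simple, $\Phi_8$ changes sign under the reflection in any root. So it is enough to see that these reflections generate $\mathrm O^+(\Omega)$. The lattice $\Omega$ has real Witt index two, and its form has rank $10\geq6$ modulo $2$ and rank $20\geq5$ modulo $3$. By Kneser's theorem \cite[\S1]{GHS2}, the $(-2)$-reflections therefore generate the kernel of the action of $\mathrm O^+(\Omega)$ on $\Omega^\vee/\Omega$. The other roots induce all reflections of this quadratic space over $\mathbb F_2$, and these generate $\mathrm O^+_{10}(\mathbb F_2)$.

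For $v=(v_1,\dots,v_8)\in\ZZ^8$, let $\nu(v)$ be the number of vanishing expressions among
\[ v_i\quad(1\leq i\leq8),\qquad v_i+v_j,\quad v_i-v_j\quad(1\leq i<j\leq8). \]

\begin{prop}\label{prop:form}
Let $v\in\ZZ^8$ satisfy $\sum v_i^2=2d$. If $\nu(v)=3$, then $\Fns g$ has non-negative Kodaira dimension. If $\nu(v)\in\{1,2\}$, then $\Fns g$ is of general type.
\end{prop}

\begin{proof}
Embed $T$ in $\Omega$ by sending $\ell$ to $v$; the embedding need not be primitive. Its orthogonal complement is $K=v^\perp\subset D_8(-1)$. This contains exactly $\nu=\nu(v)$ pairs of roots, say $\pm r_1,\dots,\pm r_\nu$. The quasi-pullback
\[ \Psi=\left.\frac{\Phi_8(z)}{(r_1,z)\cdots(r_\nu,z)}\right|_{\D_T} \]
is holomorphic, nonzero and of weight $8+\nu$. It vanishes on $x^\perp\cap\D_T$ for every root $x\notin K$.

The projection of $\Omega$ to $T_\QQ$ lies in $T'$. Hence every $\gamma\in\Gamma$, extended by the identity on $K$, preserves $\Omega$. It follows that $\Psi$ is modular for $\Gamma$ with character $\det$.

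At a zero-dimensional cusp of $\D_T$, expand $\Phi_8=\sum a(l)e^{2\pi i(l,z)}$ in tube coordinates, where $l^2\geq0$. Write $l=l_T+l_K$ for the orthogonal decomposition. Up to a constant, $\Psi$ is the restriction of the $\nu$-th derivative of $\Phi_8$ in a general direction $\xi\in K_\CC$. So it is proportional to
\[ \sum a(l)\,(l_K,\xi)^\nu e^{2\pi i(l_T,z)} . \]
As $\nu>0$, only terms with $l_K\neq0$ contribute, and these have $l_T^2=l^2-l_K^2>0$. Thus $\Psi$ is a cusp form. For $\nu=3$ we conclude by (a).

Let $\nu\leq2$. By (b), it remains to show that $\Psi$ vanishes on the ramification divisor. Its components are the hyperplanes $x^\perp$, where $x\in T$ is primitive, $x^2<0$, and either the reflection $\sigma_x$ or $-\sigma_x$ belongs to $\Gamma$ \cite[Cor.~2.13]{GHS1}.

Suppose that $\sigma_x\in\Gamma$. Then $\sigma_x$ preserves $\Lambda$, so $2x/x^2\in\Lambda^\vee\subset\frac12\Lambda$. Hence either $x^2=-2$, or $x^2=-4$ and
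\[ x/2\in\Lambda^\vee\cap T_\QQ=\mathrm U^2\oplus E_8(-2)^\vee\oplus\ZZ\ell\subset\Omega^\vee . \]
In both cases $x$ is a root of $\Omega$, and $\Psi$ vanishes on $x^\perp$.

Suppose that $\gamma=-\sigma_x\in\Gamma$. As in \cite{GHS1}, we find a root by bounding a determinant. Put
\[ P=\Lambda\cap(\QQ L+\QQ x),\qquad K'=\Omega\cap(K_\QQ+\QQ x). \]
The rank two lattice $P$ is the fixed lattice of $\gamma$ on $\Lambda$. Every element of $P^\vee$ has the form $\frac12(y+\gamma y)$ with $y\in\Lambda^\vee$. So $4P^\vee\subset P$, and $|\det P|\leq16$.

Let $w$ generate $T'\cap\QQ x$, so that $|\det P|=2d\,|w^2|$. Write $(v,D_8)=m\ZZ$. Then $|\det K|=8d/m^2$, and the projection of $\Omega$ to $T_\QQ$ contains $mT'$. Therefore
\[ |\det K'|\leq|\det K|\cdot m^2|w^2|=4\,|\det P|\leq64 . \]

We claim that $K'$ has more than two pairs of $(-2)$-vectors. Otherwise, some homomorphism $K'\to\ZZ/2$ is nonzero on all of them. After a change of sign, its kernel is a positive definite lattice of rank eight, of minimum at least $4$ and of determinant at most $256$. The Hermite constant in rank eight is $2$, and it is attained only by lattices similar to $E_8$ \cite{Bl,Vet}. So the kernel is $E_8(-2)$ and has index two in $K'$. But every even overlattice of $E_8(-2)$ of index two contains sixteen $(-2)$-vectors, because every nonzero isotropic class of $E_8/2E_8$ contains sixteen vectors of norm $4$. This contradiction proves the claim.

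Since $\nu\leq2$, there is a root in $K'\setminus K$. Its hyperplane cuts $\D_T$ along $x^\perp$, so $\Psi$ vanishes there.
\end{proof}

\subsection{Sums of eight squares}

\begin{lemma}\label{lem:squares}
Let $k$ be an even integer.
\begin{itemize}
\item[(i)] If $k\geq92$ and $k\notin\{94,98,102,106,110,112,118,122,126,142\}$, then $k$ is the norm of a vector $v\in\ZZ^8$ with $\nu(v)\in\{1,2\}$.
\item[(ii)] If $k\geq60$ is not covered by \textup{(i)} and $k\notin\{62,64,66,70,74,78,82,94\}$, then $k$ is the norm of a vector $v\in\ZZ^8$ with $\nu(v)=3$.
\end{itemize}
\end{lemma}

\begin{proof}
Every integer greater than $245$ is a sum of five distinct positive squares \cite{BHP}. Let $k\geq503$, and let $a\geq16$ be the largest integer with $a^2\leq k-247$. Then $246\leq k-a^2-1\leq246+2a$. Write $k-a^2-1=x_1^2+\dots+x_5^2$ with distinct $x_i>0$. Each $x_i^2$ is at most $216+2a<a^2$. So $v=(0,1,a,x_1,\dots,x_5)$ has $\nu(v)\in\{1,2\}$.

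For $k\leq502$, take a set $I$ of six positive integers and append two distinct elements of $I\cup\{0\}$. The resulting vector has $\nu=2$. The table lists some of the norms obtained in this way.
\[
\begin{array}{l|l}
I&\text{norms}\\ \hline
1,2,3,4,5,x&x^2+\{56,60,64,68,72,80,84,96\}\\
1,2,3,5,6,x&x^2+\{76,88,100,104,112,120\}\\
1,2,3,4,7,x&x^2+\{92,128\}\\
1,2,3,6,7,x&x^2+108\\
1,3,4,5,7,x&x^2+116\\
1,3,4,5,6,x&x^2+124\\ \hline
2,4,6,8,x,y&x^2+y^2+\{124,136,140,156,160,172,184,188,200,220\}\\
1,2,3,4,5,7&114,\ 130,\ 138,\ 154,\ 178\\
1,3,5,6,7,9&202\\
1,2,3,4,7,13&298
\end{array}
\]
For $x=8,10,\dots,20$, the first six rows give all multiples of $4$ in $[x^2+56,x^2+128]$, hence all those in $[120,528]$. The first row with $x=6$ gives $92,96,100,104,108,116$.

In the seventh row take $x<y$ odd. Then $x^2+y^2$ takes the values
\begin{gather*}
10,26,34,50,58,74,82,90,106,122,130,146,170,\\
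178,194,202,218,226,234,250,274,290,298,306,346,
\end{gather*}
among others. This gives $134$, and all $k\equiv2\pmod4$ in $[146,502]$ except $154,178,202,298$. The last three rows complete the proof of (i).

For (ii), take a set $I$ of five positive integers and append three distinct elements of $I\cup\{0\}$. The resulting vector has $\nu=3$, and the required norms all occur:
\[
\begin{array}{l|l}
I&\text{norms}\\ \hline
1,2,3,4,5&60,\ 68,\ 72,\ 80,\ 84,\ 90\\
1,2,3,4,6&76,\ 86,\ 106,\ 118\\
1,2,3,5,6&88,\ 110,\ 112\\
1,2,3,5,7&98,\ 102,\ 122,\ 126,\ 142
\end{array}
\]
\end{proof}

Theorem \ref{thm:kod} follows from Proposition \ref{prop:form} and Lemma \ref{lem:squares}, applied with $k=2d=g-1$.

\end{document}
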